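\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper]{geometry}
\usepackage[utf8]{inputenc}

\newcommand{\n}{\mathbb{N}}
\newcommand{\z}{\mathbb{Z}}
\newcommand{\re}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ld}{\Lambda_{\delta}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\step}[1]{\paragraph{\textmd{\textit{#1}}}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{thmbibl}{Theorem}
\renewcommand{\thethmbibl}{\Alph{thmbibl}}
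\newtheorem{open}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Undecidability of the gap between Gamma-limit and pointwise limit for a non-local approximation of the total variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The non-local functionals of H.~Brezis and H.-M.~Nguyen converge to a multiple of the total variation, both pointwise on smooth functions and in the sense of Gamma-convergence. The two multiples agree for some interaction laws and differ for others, and it has been asked to characterize the laws for which they agree.

We prove that no effective characterization exists. Already for piecewise affine laws with a fixed set of nodes and integer slopes, and in every space dimension, no algorithm decides whether the two limits agree, and there are laws for which they agree but this cannot be proved in ZFC. If the slopes are real, the laws without gap form a finite-dimensional convex cone that is not definable in any o-minimal structure.

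The proof shows that slow modulations of small periodic microstructures can be made to follow an arbitrary polynomial flow on a torus, and then encodes Diophantine equations in such flows.

\medskip
\noindent{\bf Mathematics Subject Classification:} 49J45, 26B30, 03D35, 03C64.
\end{abstract}

\section{Introduction}

H.~Brezis and H.-M.~Nguyen~\cite{BN} proposed to approximate the total variation $\Lambda_0(u)\in[0,+\infty]$ of a function $u\in L^1(\re^d)$ by
\[
\ld(\varphi,u):=\iint_{\re^d\times\re^d}\varphi\left(\frac{|u(y)-u(x)|}{\delta}\right)\frac{\delta}{|y-x|^{d+1}}\,dx\,dy .
\]
The \emph{interaction law} $\varphi:[0,+\infty)\to[0,+\infty)$ is called admissible if it is bounded, nondecreasing, lower semicontinuous, not identically zero, has finitely many discontinuities, and is $O(t^2)$ at the origin.

\step{Previous literature}
Let us set
\[
G_d:=\int_{|\sigma|=1}|\sigma_1|\,d\sigma,\qquad N(\varphi):=\int_0^{+\infty}\frac{\varphi(t)}{t^2}\,dt .
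\]
Extending earlier work on the characteristic function of $(1,+\infty)$ (see~\cite{BoN,Ng11}), it was proved in~\cite{BN} that for every admissible law
\begin{align*}
\lim_{\delta\to0^+}\ld(\varphi,u)&=G_d\,N(\varphi)\,\Lambda_0(u)&&\forall u\in C^1_c(\re^d),\\
\Gamma\mbox{--}\!\lim_{\delta\to0^+}\ld(\varphi,u)&=G_d\,N(\varphi)\,K_d(\varphi)\,\Lambda_0(u)&&\forall u\in L^1(\re^d),
\end{align*}
where the Gamma-limit is taken in $L^1(\re^d)$. The constant $K_d(\varphi)\in(0,1]$ is known as the \emph{shape factor}. We say that $\varphi$ \emph{has a gap} if $K_d(\varphi)<1$, and that it is \emph{gap-free} otherwise.

Brezis and Nguyen expected every law to have a gap, and added that otherwise the exceptions should be characterized. The characteristic function of $(1,+\infty)$ has shape factor $\log2$, as shown in~\cite{AGMP}. On the other hand, C.~Antonucci, M.~Gobbino and N.~Picenni~\cite{AGP} discovered a large family of piecewise affine gap-free laws. They concluded by pointing to the same problem as the remaining challenge.

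\begin{open}[{see \cite[after Open problem~2]{BN} and \cite[Section~6]{AGP}}]\label{Q}
Which interaction laws are gap-free?
\end{open}

We refer to~\cite{AGMP2,Ng25} for surveys, and to~\cite{LY} for a recent Gamma-convergence theorem for related functionals, where the constant is again defined by a cell problem.

\step{Our results}
We show that Question~\ref{Q} has no effective answer, even within one finite-dimensional family of laws.

\begin{defn}[Piecewise affine interaction laws]
For every nonzero $s\in[0,+\infty)^m$, let $\varphi_s$ be the continuous law that vanishes on $[0,1]$, has slope $s_k$ on $[k,k+1]$ for $1\le k\le m$, and is constant on $[m+1,+\infty)$. We call $\GG_m$ the set of all such $s$ for which $\varphi_s$ is gap-free.
\end{defn}

By Proposition~\ref{prop:cell} below, $\GG_m$ does not depend on $d$, and $\GG_m\cup\{0\}$ is a closed convex cone.

\begin{thm}[Undecidability of the gap]\label{thm:main}
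For every large enough $m$, the following statements hold in every space dimension.
\begin{enumerate}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\item The set $\GG_m\cap\n^m$ is not recursively enumerable. In particular, no algorithm decides from the $m$ integers $s_1,\ldots,s_m$ whether $K_d(\varphi_s)=1$.
\item For every consistent and recursively axiomatized theory containing ZFC, there is $s\in\n^m$ such that the equality $K_d(\varphi_s)=1$ is true, but not provable in that theory.
\item The set $\GG_m$ is not definable in any o-minimal expansion of the real field.
\end{enumerate}
\end{thm}

Statement~(3) has nothing to do with algorithms. It implies that $\GG_m$ cannot be described by finitely many equations and inequalities involving polynomials, exponentials, logarithms and analytic functions restricted to compact boxes, even with arbitrary real constants and quantifiers over real variables (see~\cite{DM}).

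Theorem~\ref{thm:main} is a consequence of the fact that every recursively enumerable set can be read off from one of these cones.

\begin{thm}[Universality]\label{thm:univ}
Let $\UU\subseteq\n$ be recursively enumerable. Then there exist an integer $m$ and a polynomial map $s:\re\times\re^4\to\re^m$ with rational coefficients such that, for every $a\in\n$,
\begin{enumerate}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\item if $a\in\UU$, then $s(a,\omega)\notin\GG_m$ for every $\omega\in(0,+\infty)^4$;
\item if $a\notin\UU$, then $s(a,\omega)\in\GG_m$ for some rational $\omega\in(0,+\infty)^4$.
\end{enumerate}
\end{thm}

\step{Overview of the technique}
The proof has four steps.
\begin{itemize}
\item \emph{From laws to chains.} The law $\varphi_s$ is gap-free if and only if equal spacing minimizes the energy of a chain of points on the line with logarithmic pair interactions. The essential input here is the lower bound of~\cite{AGP}.
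\item \emph{From chains to Lagrangians.} For suitable slopes, the only chains that can compete with equal spacing are slow modulations of small periodic patterns. Their energy is the action of a polynomial Lagrangian on a cone $\CC$ of patterns. All errors can be absorbed by two nonnegative terms of higher order, one of which also makes the law monotone. Thus the sign of the action decides \emph{exactly} whether there is a gap.
\item \emph{From Lagrangians to flows.} Pair interactions see only very special functions of a pattern. By superposing patterns whose periods are distinct primes, we nevertheless obtain Lagrangians that penalize the deviation from any given polynomial flow on a torus.
\item \emph{From flows to Diophantine equations.} We exhibit a flow along which energy can be gained if and only if a given equation has an integer solution.
\end{itemize}

Some of the ideas are borrowed. Detecting integers through the sine function goes back to D.~Richardson~\cite{Ri}. The Lagrangian associated with a vector field is due to R.~Ma\~n\'e~\cite{Ma}, and bounding actions by means of subsolutions is standard in weak KAM theory~\cite{FS}. The closest undecidability results that we know concern inequalities between graph densities~\cite{HN}, also by reduction from Hilbert's tenth problem, and positivity of cyclic matrix products of polynomials~\cite{DKN}. The difficulty in our setting is that the form of the interaction is prescribed, and only one nonnegative number for each distance is at our disposal.

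\step{Structure of the paper}
Section~\ref{sec:prelim} states the results that we quote. Sections~\ref{sec:cyclic} and~\ref{sec:cost} contain the first two steps, and Section~\ref{sec:lagr} the last two. The main theorems are proved in Section~\ref{sec:proofs}, and some consequences are discussed in Section~\ref{sec:final}.

\section{Preliminary results}\label{sec:prelim}

Given positive numbers $\ell_1,\ldots,\ell_n$, with $n>m$, we set $S_{i,k}:=\ell_i+\ldots+\ell_{i+k-1}$ and
\[
L_k(\ell):=\sum_{i=1}^{n-k}\log\frac{S_{i,k+1}^2}{S_{i,k}\,S_{i+1,k}},
\qquad
I_n(s):=\inf_{\ell\in(0,+\infty)^n}\sum_{k=1}^m s_kL_k(\ell).
\]

\begin{thmbibl}[{Lower bound for step laws, \cite[Proposition~4.5]{AGP}}]\label{thm:AGP}
Let $s\in[0,+\infty)^m$ be nonzero, and let $\widehat\varphi_s:=\sum_k s_k\mathbf 1_{(k,+\infty)}$. Then
\[
\Gamma\mbox{--}\liminf_{\delta\to0^+}\ld(\widehat\varphi_s,u)\ge G_d\cdot\liminf_{n\to+\infty}\frac{I_n(s)}{2n}\cdot\Lambda_0(u)\qquad\forall u\in L^1(\re^d).
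\]
\end{thmbibl}

\begin{thmbibl}[Davis--Putnam--Robinson--Matiyasevich, see~\cite{Mat}]\label{thm:H10}
For every recursively enumerable $\UU\subseteq\n$ there is a polynomial $P$ with integer coefficients such that $a\in\n$ belongs to $\UU$ if and only if $P(a,k_1,\ldots,k_\ell)=0$ has a solution in $\z^\ell$.
\end{thmbibl}

We also recall that some recursively enumerable sets have a complement that is not recursively enumerable. An expansion of the real field is o-minimal if all its definable subsets of $\re$ are finite unions of points and intervals.

\section{A family of cyclic inequalities}\label{sec:cyclic}

A \emph{chain} is a strictly increasing sequence $x=(x_i)_{i\in\z}$ whose increments are periodic, with any period. We write $\av{\cdot}$ for the mean of a periodic quantity along the chain, and we set
\[
F_h(x):=\av{\log\frac{x_{i+h}-x_i}{h}},\qquad E_s(x):=\sum_{k=1}^m s_k\bigl(F_{k+1}(x)-F_k(x)\bigr).
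\]
These quantities vanish when $x_i=i$. Since $N(\varphi_s)=\sum_k s_k\log(1+1/k)$, we have
\begin{equation}\label{N+E}
N(\varphi_s)+E_s(x)=\sum_{k=1}^m s_k\av{\log\frac{x_{i+k+1}-x_i}{x_{i+k}-x_i}}\ge0 .
\end{equation}
The next formula is the analogue for $\varphi_s$ of the one conjectured for step laws in~\cite[Section~6]{AGP}.

\begin{prop}[Formula for the shape factor]\label{prop:cell}
For every nonzero $s\in[0,+\infty)^m$ and every $d$,
\[
N(\varphi_s)K_d(\varphi_s)=N(\varphi_s)+\inf_xE_s(x)=\lim_{n\to+\infty}\frac{I_n(s)}{2n}=\sup_{n>m}\frac{I_n(s)}{2n}.
\]
In particular, $s\in\GG_m$ if and only if $E_s(x)\ge0$ for every chain $x$.
\end{prop}

\begin{proof}
Let $e_*:=N(\varphi_s)+\inf E_s$. Averaging $\sum s_kL_k$ over all strings of $n$ consecutive increments of a chain, we obtain from (\ref{N+E}) that $I_n(s)\le2ne_*$.

Conversely, take $\ell$ with $\sum s_kL_k(\ell)\le I_n(s)+1=O(n)$, and let $k_0$ be the least index with $s_{k_0}>0$. The $i$-th term of $L_{k_0}$ is at least $|\log(S_{i,k_0}/S_{i+1,k_0})|$. By the pigeonhole principle, we can delete $O(\sqrt n)$ entries at each end so that, for the remaining string $\ell_1,\ldots,\ell_{n'}$, the first $m$ and the last $m$ terms of $L_{k_0}$ are $O(\sqrt n)$. The sum $\sigma_+$ of the last $m$ entries is then at most $e^{O(\sqrt n)}$ times the sum of the last $k_0$ entries, and similarly for the sum $\sigma_-$ of the first $m$ entries. Consider the chain whose increments repeat the string
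\[
\ell_1,\ldots,\ell_{n'},\sigma_+,\ell_{n'},\ldots,\ell_1,\sigma_- .
\]
In each period only $O(1)$ terms involve $\sigma_\pm$, and each is $O(\sqrt n)$. Therefore $2(2n'+2)e_*\le2I_n(s)+O(\sqrt n)$, which proves that $I_n(s)/(2n)\to e_*$.

\step{Estimate from below}
Let $u_\delta\to u$ in $L^1$ with bounded energy, and set $u_{\delta,\tau}:=\delta\lfloor\tau+u_\delta/\delta\rfloor$. The law $\varphi_s$ is the affine interpolation of the values of $\widehat\varphi_s$ at the integers, and hence
\[
\ld(\varphi_s,u_\delta)=\int_0^1\ld(\widehat\varphi_s,u_{\delta,\tau})\,d\tau .
\]
Moreover $\int_0^1\|u_{\delta,\tau}-u_\delta\|_1\,d\tau\le\eta_\delta:=\delta+2\int\min\{\delta,|u_\delta|\}\to0$. Thus there is $\tau=\tau(\delta)$ such that
\[
\ld(\widehat\varphi_s,u_{\delta,\tau})+\eta_\delta^{-1/2}\|u_{\delta,\tau}-u_\delta\|_1\le\ld(\varphi_s,u_\delta)+\eta_\delta^{1/2},
\]
and Theorem~\ref{thm:AGP} gives $N(\varphi_s)K_d(\varphi_s)\ge e_*$.

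\step{Estimate from above}
Normalize a chain so that $x_0=0$ and $x_{i+n}=x_i+n$. Given an increasing bi-Lipschitz bijection $g$ of $[0,1]$, set $Y(i+\tau):=x_i+g(\tau)(x_{i+1}-x_i)$ and $U:=Y^{-1}$. If $u\in C^1_c(\re^d)$, then $u_\delta:=\delta U(u/\delta)\to u$ in $L^1$.

In $\ld(\varphi_s,u_\delta)$ the points $x$ outside a large ball contribute $O(\delta)$. For the other points we write $y=x+\delta r\sigma$. The integrand is bounded by a multiple of $r^{-2}$ and vanishes for small $r$, so that by dominated convergence
\[
\ld(\varphi_s,u_\delta)=G_d\int|\nabla u|\,\Theta(u/\delta)\,dx+o(1),\qquad
\Theta(a):=\frac12\int_\re\frac{\varphi_s(|U(b)-U(a)|)}{(b-a)^2}\,db .
\]
The function $\Theta$ is continuous and $n$-periodic. By the coarea formula and the Riemann--Lebesgue lemma, the limit is $G_d\Lambda_0(u)$ times its mean, which is
\[
\int_0^{+\infty}\frac{\varphi_s'(h)}{n}\int_0^n\frac{Y'(t)\,dt}{Y(t+h)-Y(t)}\,dh
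=\sum_{k=1}^m\frac{s_k}{n}\int_0^n\log\frac{Y(t+k+1)-Y(t)}{Y(t+k)-Y(t)}\,dt .
\]
(By periodicity, $Y'(t)$ can be replaced by $Y'(t+h)$ on the left.) If we let $g\to0$ pointwise in $[0,1)$, the right-hand side tends to (\ref{N+E}). Hence $N(\varphi_s)K_d(\varphi_s)\le e_*$.
\end{proof}

\section{Asymptotic cost of modulated oscillations}\label{sec:cost}

We fix integers $T\ge2$ and $H\ge12T$. We identify $T$-periodic sequences with functions on $\z_T:=\z/T\z$, and we operate on them componentwise. We write $\E$ for the average over $\z_T$, and
\[
q\cdot q':=\E[qq'],\qquad(\Delta_rq)_j:=q_j-q_{j-r},\qquad\HH:=\{q:\E q=0\}.
\]
Norms, distances and gradients in $\HH$ refer to this scalar product. In this section, constants $C$ and implied constants never depend on the chain or on its period.

\subsection{Local coordinates}

Given a chain, we set $S_i:=x_{i+T}-x_i$ and
\begin{equation}\label{Pi}
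\pi_i:=\log\cosh\left(\frac12\log\frac{S_{i+T}}{S_i}\right),\qquad\Pi:=\av{\pi_i}=F_{2T}-F_T .
\end{equation}
The same identity with $h$ in place of $T$ shows that $F_{2h}\ge F_h$. This is the cyclic form of the dyadic inequality of~\cite[Section~3]{AGP}.

The $n$-th \emph{block} consists of the sites $nT,\ldots,nT+T-1$. We call it \emph{good} if
\[
\varpi_n:=\sum_{|i-nT|\le H'}\pi_i\le\ep_0,
\]
and \emph{bad} otherwise. The constants $H'\ge H+6T$ and $\ep_0>0$ are chosen below.

For a good block and $j\in\z_T$, let $X_j$ be the polynomial of degree at most three such that $X_j(i)=x_{nT+i}$ for the four indices $0\le i<4T$ in the class $j$. We write
\begin{equation}\label{coord}
X_j(t)=\E X(0)+\lambda_n\left(t+q_j+tv_j+\frac{t^2}{2}b_j+\frac{t^3}{6}e_j\right),\qquad q,v\in\HH,
\end{equation}
where $\lambda_n:=\E X'(0)$. Thus $\lambda_n$ is the local spacing, $q$ is the local pattern, and $v$ is its velocity. We set $\xi_n:=(q,v,b,e)$, and we use the subscript $n$ on these vectors when the block needs to be specified.

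Let $(Dx)_i:=x_{i+T}-x_i$, and let $\chi_n$ be the vector with components $(D^4x)_{nT+i}/\lambda_n$, $0\le i\le H$. The interpolation errors $(x_{nT+i}-X_i(i))/\lambda_n$, for $0\le i\le H+T$, are fixed linear functions of $\chi_n$.

\begin{lemma}[Good blocks]\label{lemma:good}
If $H'$ is large enough, and then $\ep_0$ is small enough, in every good block $\lambda_n$ is positive and comparable to $S_i$ for $|i-nT|\le H'$, and
\[
|q_j-q_k|\le2T,\qquad|v_j|\le1/10,\qquad|b|+|e|+|\chi|\le C\sqrt{\varpi_n}.
\]
\end{lemma}

\begin{proof}
Assume that $n=0$, $x_0=0$ and $S_0=1$. We have
\begin{equation}\label{Si}
|\log(S_{i+T}/S_i)|\le C(\sqrt{\pi_i}+\pi_i),\qquad S_k\le S_i+S_{i+T}\quad\mbox{if }i\le k\le i+T .
\end{equation}
Hence for $|i|\le H'$ the $x_i$ are bounded, the $S_i$ are comparable to 1, and $(D^2x)_i=O(\sqrt{\varpi_0})$. This implies the last estimate, once $\lambda_0$ is known to be comparable to~1.

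By compactness it is enough to prove the other claims, with strict inequalities, for nondecreasing strings with $S_i>0$ and $D^2x=0$. In this case the $X_j$ are affine with positive slopes, so that $\lambda_0>0$ and $0<1+v_j\le T$. Between two consecutive sites of the class $j$ there is one of each other class. By monotonicity this gives
\[
|q_k-q_j+i(v_k-v_j)|\le T\max(1+v)\qquad\mbox{if }i\equiv j,\quad|i|\le H'-T .
\]
Therefore $v\to0$ and $|q_k-q_j|\le T+o(1)$ as $H'\to+\infty$.
\end{proof}

Let $\Phi_t\xi$ denote the coordinates (\ref{coord}) of the translated polynomials $X_j(t+\cdot)$. This is the flow of the vector field $\partial$ given by
\begin{equation}\label{partial}
\partial q=v-wq,\quad\partial v=b-w-wv,\quad\partial b=e-wb,\quad\partial e=-we,\qquad w:=\E b .
\end{equation}
We decrease $\ep_0$ so that for $0\le t\le T$ the flow takes the convex set described by Lemma~\ref{lemma:good} into a compact convex set where $|q_j-q_k|\le3T$, $|v_j|\le1/8$, and $b$, $e$ are as small as we wish. All functions of $\xi$ are considered on this set.

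In bad blocks we set $\xi_n:=0$ and $\chi_n:=0$. We also set
\[
\zeta_n:=\min\bigl\{1,(\varpi_{n-2}+\ldots+\varpi_{n+2})^{1/2}\bigr\},\qquad\mbox{so that}\quad\av{\zeta^2}\le C\Pi .
\]
Within two blocks of a bad one, every bounded quantity is $O(\zeta_n^2)$. Thus relations between bounded quantities, with errors $O(\zeta_n)$ or $O(\zeta_n^2)$, need only be checked when the blocks involved are good. In that case $\lambda_{n+1}/\lambda_n=1+O(\zeta_n)$, and $\xi_{n+1}$ is a smooth function of $(\xi_n,\chi_n)$ that equals $\Phi_T\xi_n$ when $\chi_n=0$. In particular,
\begin{equation}\label{shift}
q_{n+1}=q_n+Tv_n+O(\zeta_n),\qquad v_{n+1}=v_n+O(\zeta_n).
\end{equation}

We write $f\approx g$ if $\av{f(\xi_n,\chi_n)-g(\xi_n,\chi_n)}=O(\Pi)$.

\begin{lemma}[Negligible terms]\label{lemma:negl}
The following relations hold.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item $|v|^4\approx0$.
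\item $f\approx0$ if $f(\xi,\chi)$ is of class $C^3$ and vanishes for $\chi=0$.
\item $\partial g\approx0$ if $g$ is a polynomial in $(v,b,e)$ whose coefficients are $C^{10}$ functions of $q$.
\item $g\circ\Phi_t\approx g$ if $g(\xi)$ is smooth and $0\le t\le T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By (\ref{shift}) we have $T|v_n|^4=|v_n|^2v_n\cdot(q_{n+1}-q_n)+O(|v_n|^2\zeta_n)$. Summing by parts and recalling that $q$ is bounded, we find $\av{|v|^4}\le C\av{|v|^2\zeta+\zeta^2}$. We conclude by Young's inequality.

(ii) We have $f=G(q,v)\chi+O(\zeta^2)$ with $G$ of class $C^2$. Let $\tau_n=O(\zeta_n)$ be defined as $\chi_n$, with $D^2$ in place of $D^4$. Then $\chi_n=\tau_{n+2}-2\tau_{n+1}+\tau_n+O(\zeta_n^2)$. By (\ref{shift}), the second differences of $G(q_n,v_n)$ are $O(|v|^2+\zeta)$. Two summations by parts give $|\av f|\le C\av{|v|^2\zeta+\zeta^2}$, which is $O(\Pi)$ by (i).

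(iii) Give weights $1$, $2$, $3$ to the components of $v$, $b$, $e$. By (\ref{partial}), $\partial$ raises the weight by at least one. Every monomial of weight at least five is $O(|v|^4+\zeta^2)$, also along the flow. Hence $\partial^kg\approx0$ for $5\le k\le7$. Since $g(\xi_{n+1})-g(\xi_n)$ has mean zero, (ii) and Taylor's formula give
\[
0\approx g\circ\Phi_T-g\approx\sum_{k=1}^4\frac{T^k}{k!}\partial^kg .
\]
The same relation holds for $\partial^3g$, $\partial^2g$ and $\partial g$ in place of $g$. We obtain successively that $\partial^4g$, $\partial^3g$, $\partial^2g$ and $\partial g$ are $\approx0$.

(iv) By (i) we can replace $g$ with its Taylor polynomial of degree three in $(v,b,e)$. Then we expand in $t$ as above, and we apply (iii).
\end{proof}

\begin{lemma}[Energy in local coordinates]\label{lemma:energy}
Let $(c_h)$ be real numbers, equal to zero unless $12T\le h\le H$, such that
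\begin{equation}\label{moments}
\sum_hc_h=0,\qquad\sum_{h\equiv r}c_hh=\sum_{h\equiv r}c_hh^2=0\quad\forall r\in\z_T .
\end{equation}
Set $\bar c_r:=\sum_{h\equiv r}c_h$, $f_r(\tau):=\sum_{h\equiv r}c_h\log(1+\tau/h)$, and $\tau_r:=\Delta_rq/(1+v)$. Then
\begin{equation}\label{energy}
\sum_hc_hF_h=\av{\sum_r\E\left[f_r(\tau_r)+\frac{\tau_rf_r'(\tau_r)-\bar c_r}{1+v}\left(\frac{\tau_rb}{2}-\frac{\tau_r^2e}{6}\right)\right]}+O(\Pi).
\end{equation}
\end{lemma}

\begin{proof}
The contribution $\sum_hc_h\log((x_{i+h}-x_i)/h)$ of the site $i=nT+j$ is invariant under dilations. In a bad block it is $O(1+\varpi_n)=O(\varpi_n)$, because of (\ref{Si}) and $h\ge T$. In a good block it is a smooth function of $(\xi_n,\chi_n)$, which for $\chi_n=0$ equals $g_j(\Phi_j\xi_n)$, where
\[
g_j(\xi):=\sum_hc_h\log\left(1+\frac{q_{j+h}-q_j}{h}+v_{j+h}+\frac h2b_{j+h}+\frac{h^2}{6}e_{j+h}\right).
\]
By (ii) and (iv) of Lemma~\ref{lemma:negl} we can replace it with $g_j(\xi_n)$. We average in $j$ and expand to first order in $(b,e)$. Up to $O(\zeta^2)$ we get
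\[
\sum_r\sum_{h\equiv r}c_h\,\E\left[\log(1+v)+\log\left(1+\frac{\tau_r}{h}\right)+\frac{h^2b/2+h^3e/6}{(1+v)(h+\tau_r)}\right].
\]
The first term disappears by (\ref{moments}). The same conditions give
\[
\sum_{h\equiv r}\frac{c_hh^2}{h+\tau}=\tau(\tau f_r'(\tau)-\bar c_r),\qquad
\sum_{h\equiv r}\frac{c_hh^3}{h+\tau}=-\tau^2(\tau f_r'(\tau)-\bar c_r),
\]
and (\ref{energy}) follows.
\end{proof}

\subsection{Reduction to a Lagrangian}

Let $p\ge19$ be odd. Consider real coefficients $\gamma_{k,r}$, with $k\in\{2,p\}\cup\{p+4,\ldots,2p\}$ and $r\in\z_T$, such that $\gamma_{k,-r}=(-1)^k\gamma_{k,r}$. We set
\[
\mu_k(q):=\sum_r\gamma_{k,r}(\Delta_rq)^k,\qquad V_k(q):=\E\mu_k(q),\qquad V:=\sum_kV_k .
\]
The parity condition can always be achieved by symmetrization, without changing~$V_k$. It implies that
\begin{equation}\label{mu}
\mu_k(q)\cdot v=\sum_r\gamma_{k,r}\E\bigl[(\Delta_rq)^k\,\Sigma_rv\bigr],\qquad(\Sigma_rv)_j:=\frac{v_j+v_{j-r}}{2}.
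\end{equation}

\begin{defn}[Confining coefficients]\label{defn:conf}
Let $\Ss\subseteq\HH$ be a subspace, and let $\CC\subseteq\Ss\setminus\{0\}$ be the cone over a compact smooth submanifold, without boundary, of the unit sphere. We say that $\gamma$ \emph{confines to} $\CC$ if
\begin{itemize}
\item $V_2=\dist(\cdot,\Ss)^2$ on $\HH$, and $V_p=0$ on $\Ss$;
\item the function $U:=\sum_{k=p+4}^{2p-1}V_k-\frac14|\nabla V_p|^2$ vanishes on $\CC$, and for all small $A\in\Ss$
\begin{equation}\label{conf}
U(A)\ge C^{-1}|A|^{2p-4}\dist(A,\CC)^2-C|A|^{2p+2}.
\end{equation}
\end{itemize}
In this case we consider on the tangent bundle of $\CC$ the Lagrangian
\[
\LL(q,v):=|v|^2+(p-2)\,\mu_p(q)\cdot v+V_{2p}(q).
\]
\end{defn}

Note that the coefficients $\gamma_{2p,r}$ play no role in the two conditions.

\begin{prop}[The action decides the gap]\label{prop:transfer}
Given $T$ and $p$, there exist $m$ and an affine map $(\gamma,M_1,M_2)\mapsto s\in\re^m$ with rational coefficients such that the following holds whenever $\gamma$ confines to a cone $\CC$.
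\begin{enumerate}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\item If $\int\LL(y,y')<0$ for some smooth closed curve $y$ in $\CC$, then $s\notin\GG_m$ for all $M_1$ and $M_2$.
\item Assume that there is $u\in C^{10}(\CC)$, positively homogeneous of degree $p+1$, such that $\LL(q,v)+du_q(v)\ge0$ for every tangent vector $v$ at every $q\in\CC$. Then $s\in\GG_m$ for some positive integers $M_1$ and $M_2$.
\end{enumerate}
\end{prop}

\begin{proof}
We construct $s$, we expand $E_s$, and then we prove the two statements.

\step{Definition of the slopes}
Fix $2p+4$ integers $h\ge12T$ in each class modulo $T$. There is a unique sequence $c^0$, supported on these integers, that satisfies (\ref{moments}) and
\[
\bar c_r=\frac2T-2\cdot\mathbf 1_{\{r=0\}},\qquad f_r(\tau)=\sum_k\gamma_{k,r}\tau^k+O(\tau^{2p+2}).
\]
Indeed, these conditions prescribe $\sum_{h\equiv r}c^0_hh^k$ for $-2p-1\le k\le2$, which is a Vandermonde system. Next, fix distinct integers $h_1,\ldots,h_{2p+5}\ge12T$ in the class~1, and define $c^1$ by the partial fraction expansion
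\[
\frac{\tau^{2p+1}}{(h_1+\tau)\cdots(h_{2p+5}+\tau)}=\sum_h\frac{c^1_h}{h+\tau}.
\]
The left-hand side is $O(\tau^{-4})$ at infinity, so $c^1$ satisfies (\ref{moments}). Let $H$ be $T$ times a power of two, larger than all these integers, and let $m:=H-1$. We set
\[
s_k:=M_2\mathbf 1_{\{k\ge T\}}-\sum_{h\le k}(c^0_h+M_1c^1_h).
\]
With $E^i:=\sum_hc^i_hF_h$, this means that
\begin{equation}\label{Es}
E_s=E^0+M_1E^1+M_2(F_H-F_T),\qquad F_H-F_T\ge\Pi .
\end{equation}

Let us set $\RR:=\av{|q|^{2p+2}}$ and $\mathcal E:=\Pi+\RR+\av{|q|^2|v|^2}$. For $c^1$ only the class $r=1$ occurs in (\ref{energy}), with $\bar c_1=0$ and $f_1(\tau)$ comparable to $\tau^{2p+2}$ for $|\tau|\le4T$. The terms with $b$ and $e$ are $O(|q|^{p+1}\zeta)$, and hence
\begin{equation}\label{E1}
C^{-1}\RR-C\Pi\le E^1\le C(\RR+\Pi).
\end{equation}

\step{Directions orthogonal to $\Ss$}
Write $q=A+B$, with $A\in\Ss$ and $B\perp\Ss$, and set $\widetilde B:=B+\frac12\nabla V_p(A)$. On bounded sets we have $|B|\le|\widetilde B|+C|q|^{p-1}$ and
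\[
V_p(q)=\nabla V_p(A)\cdot B+O(|q|^{p-2}|B|^2),\qquad V_k(q)=V_k(A)+O(|q|^{p+3}|B|)\quad(k\ge p+4).
\]
Since $V_2=|B|^2$, completing the square gives
\begin{equation}\label{V}
V(q)=|\widetilde B|^2+U(A)+V_{2p}(A)+O\bigl(|q||\widetilde B|^2+|q|^{2p+2}\bigr).
\end{equation}
Similarly, $\nabla(V_2+V_p)=2\widetilde B+O(|q|^{p-2}|B|)$, so that
\begin{equation}\label{gradV}
|\nabla(V_2+V_p)(q)|+|q|^2|B|\le C\bigl(|\widetilde B|+|q|^{p+1}\bigr).
\end{equation}

\step{Expansion of $E^0$}
We claim that
\begin{equation}\label{E0}
E^0=\av{|v|^2+(p-2)\mu_p(q)\cdot v+V(q)}+O\Bigl(\mathcal E+\mathcal E^{1/2}\langle|\widetilde B|^2\rangle^{1/2}\Bigr).
\end{equation}
In (\ref{energy}) we can discard all terms bounded by a multiple of $(\zeta+|q||v|+|q|^{p+1})^2$. Since $\sum_r\bar c_r\Delta_rq=2q$, what remains is
\[
V(q)-2\mu_2\cdot v-p\,\mu_p\cdot v-q\cdot b+\phi_1(q)\cdot b+\phi_2(q)\cdot e,
\]
where $\phi_1:=\sum_r\gamma_{2,r}(\Delta_rq)^3$, and $\phi_2$ is smooth and $O(|q|^2)$. By parity, $\E\phi_1=0$. Hence (\ref{partial}) gives, up to terms of the discarded type,
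\[
\partial(q\cdot v)=|v|^2+q\cdot b,\qquad\partial(\phi_1\cdot v)=\phi_1\cdot b,\qquad\partial(\phi_2\cdot b)=\phi_2\cdot e .
\]
By Lemma~\ref{lemma:negl}, the three terms with $b$ and $e$ can therefore be replaced by $|v|^2$.

For the terms that are linear in $v$, let $\Theta_k(q):=\mu_k(q)\cdot q$. From (\ref{mu}) and the rule $\Delta_r(qv)=\Delta_rq\,\Sigma_rv+\Sigma_rq\,\Delta_rv$ we obtain
\[
\nabla V_k\cdot(qv)=(k-1)\mu_k\cdot v+\nabla\Theta_k\cdot v,\qquad\nabla V_k\cdot q^2=2k\,\Theta_k .
\]
The first identity shows that
\[
-2\mu_2\cdot v-p\,\mu_p\cdot v=(p-2)\mu_p\cdot v-2\nabla(V_2+V_p)\cdot(qv)+2\nabla(\Theta_2+\Theta_p)\cdot v .
\]
By (\ref{gradV}), the second term on the right is part of the error in (\ref{E0}). So is the third one. Indeed $\nabla\Theta_k\cdot v=\partial\Theta_k+(k+1)w\Theta_k$, where $\partial\Theta_k\approx0$, $w=O(\zeta)$, $\Theta_p=O(|q|^{p+1})$, and $\Theta_2=\frac12B\cdot q^2$ is controlled by (\ref{gradV}). This proves (\ref{E0}).

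\step{Statement (1)}
For small $\rho>0$ set
\[
A(t):=\rho\,y(\rho^{p-1}t),\qquad Y(t):=A(t)-\tfrac12\nabla V_p(A(t)),\qquad x_i:=i+Y_i(i),
\]
where the subscript of $Y$ is taken modulo $T$. We let $\rho\to0^+$ along values for which the period of $Y$ is a multiple of $T$, so that $x$ is a chain. Since $Y''=O(\rho^{2p-1})$, formula (\ref{Pi}) and its analogues for $2T,4T,\ldots$ show that $\Pi\le F_H-F_T=O(\rho^{4p-2})$. All blocks are good, and
\[
q_n=Y(nT)+O(\rho^{2p-1}),\qquad v_n=Y'(nT)+O(\rho^{2p-1}).
\]
Thus $\mathcal E=O(\rho^{2p+2})$ and $\widetilde B=O(\rho^{2p-1})$. Recalling that $U=0$ on $\CC$, from (\ref{Es}), (\ref{E1}), (\ref{V}) and (\ref{E0}) we deduce that $\rho^{-2p}E_s(x)$ tends to the mean value of $\LL(y,y')$. This is negative, and hence $s\notin\GG_m$ by Proposition~\ref{prop:cell}.

\step{Statement (2)}
Let $\mu$ be the projection of $(p-2)\mu_p$ onto $\HH$. In a conical neighborhood of $\CC$ in $\HH$, the nearest point $\bar q\in\CC$ depends smoothly on $q$. We extend $u$ as $u(\bar q)-\mu(\bar q)\cdot(q-\bar q)$, multiplied by a cut-off function that is homogeneous of degree zero. The extension is in $C^{10}(\HH)$, and the field $\beta:=\mu+\nabla u$ is homogeneous of degree $p$ and tangent to $\CC$ along $\CC$.

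The assumption with $v=-\beta/2$ gives $V_{2p}\ge|\beta|^2/4$ on $\CC$. By homogeneity it follows that
\[
V_{2p}(A)-\tfrac14|\beta(q)|^2\ge-C|A|^{2p-1}\dist(A,\CC)-C|q|^{2p-1}|B| .
\]
Combining this with (\ref{conf}), (\ref{V}) and Young's inequality, we obtain
\[
V(q)-\tfrac14|\beta(q)|^2\ge\tfrac12|\widetilde B|^2-C|q|^{2p+2}
\]
for small $q$, and then on any bounded set by increasing $C$.

Moreover $\nabla u\cdot v=\partial u+(p+1)wu$ has mean $O(\Pi+\RR)$. We add it to (\ref{E0}), complete the square in $v$, and absorb the error containing $\widetilde B$. The result is
\[
E^0\ge\av{|v+\beta/2|^2}-C\mathcal E .
\]
For every $\eta>0$ we have $|q|^2|v|^2\le\eta|v+\beta/2|^2+C_\eta|q|^{2p+2}$. This follows from $\beta=O(|q|^p)$ if $|q|^2\le\eta/2$, and from the boundedness of $v$ otherwise. Choosing $\eta$ small, we conclude that $E^0\ge-C(\Pi+\RR)$ for all chains.

By (\ref{Es}) and (\ref{E1}), we can now choose first $M_1$ and then $M_2$ so large that $E_s\ge0$ for all chains, and that $s_k>0$ for $T\le k\le m$. The other slopes are zero. Hence $s\in\GG_m$.
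\end{proof}

\section{Construction of the Lagrangians}\label{sec:lagr}

In this section a \emph{torus} is a product $Z\subseteq\re^n$ of unit circles, and polynomials on $Z$ are polynomials in the coordinates $z_1,\ldots,z_n$ of $\re^n$.

\subsection{Realization of polynomial flows}

The following elementary fact provides rigid patterns with rational entries.

\begin{lemma}[Two-valued minimizers]\label{lemma:two}
Let $\nu\ge2$ be an integer, and let $T$ be odd and large enough. Consider the minimum of $\E\eta^{2\nu}$ among all $\eta:\z_T\to\re$ with $\E\eta=0$ and $\E\eta^2=1$.

Then the minimizers are exactly the admissible $\eta$ that take two values, with multiplicities $(T\pm1)/2$, and they are nondegenerate.
\end{lemma}

\begin{proof}
If $\eta$ takes two values, in proportions $\theta$ and $1-\theta$, then
\[
\E\eta^{2\nu}=\frac{\theta^{2\nu-1}+(1-\theta)^{2\nu-1}}{(\theta(1-\theta))^{\nu-1}},
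\]
which is strictly increasing in $|\theta-1/2|$. In particular the minimum tends to 1 as $T\to+\infty$. Since $t^\nu-1-\nu(t-1)\ge(t-1)^2$ for $t\ge0$, minimizers satisfy $\E(\eta^2-1)^2\to0$.

They also solve $\eta_j^{2\nu-1}=\lambda_1\eta_j+\lambda_2$, with $\lambda_1=\E\eta^{2\nu}\to1$ and, by uniform integrability, $\lambda_2=\E[\eta^{2\nu-1}-\eta]\to0$. Hence they take at most three values, close to $-1$, $0$, $1$, in proportions that tend to $1/2$, $0$, $1/2$.

The second variation is a positive multiple of $\sum_j((2\nu-1)\eta_j^{2\nu-2}-\lambda_1)\xi_j^2$, on the space where $\E\xi=\E[\eta\xi]=0$. If some $\eta_j$ were close to 0, we could take $\xi_j=1$ and all other entries $O(1/T)$, and the sum would be $-1+o(1)$. So only two values occur, and the second variation is positive definite.
\end{proof}

\begin{prop}[Realization of flows]\label{prop:real}
Let $\XX$ be a polynomial vector field with rational coefficients tangent to a torus $Z$, and let $D_1\in\n$. Then there exist $T$, $p$, a cone $\CC$, a Riemannian metric $\mathsf g$ and a smooth function $\Omega>0$ on $Z$, and an affine map $W\mapsto\gamma$ with rational coefficients, defined on real polynomials of degree at most $D_1$, with the following properties.

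The coefficients $\gamma$ confine to $\CC$. Each connected component of $\CC$ has coordinates $(R,z)\in(0,+\infty)\times Z$, with $R=|q|$ and $z$ constant on rays, in which, up to reversing time,
\begin{equation}\label{Lagr}
\LL=\dot R^2+R^2\left|\dot z-R^{p-1}\Omega(z)\XX(z)\right|_{\mathsf g}^2+R^{2p}\,\Omega(z)W(z).
\end{equation}
\end{prop}

\begin{proof}
Patterns will be sums of one \emph{principal} component, whose shape depends on $z$, and many \emph{auxiliary} components with rigid shapes, whose amplitudes depend on $z$. The auxiliary components allow us to multiply by polynomials in $z$. The principal one produces the terms that are linear in $\dot z$.

\step{Choice of the components}
Let $\psi=(\psi_1,\ldots,\psi_L)$ be a rational basis of the polynomials of degree at most two on $\re^n$, with $\psi_l>0$ on $Z$ and $\sum\psi_l=1$. For instance, take small multiples of $2+M$, where $M$ runs over the nonconstant monomials, and one minus their sum. Every polynomial of degree at most $2k$ is then a form of degree $k$ in $\psi$. If $\deg G\le2$, we call $\widehat G$ the linear form such that $\widehat G(\psi)=G$.

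For a prime $T_\alpha$, let $\HH_\alpha$ be the space of $T_\alpha$-periodic sequences with mean zero. Fix a prime $T_*>2n^2+n$, and set
\[
y(z):=y^0+\sum_{i=1}^nz_i\left(\mathbf 1_{i+T_*\z}-\frac1{T_*}\right)\in\HH_* .
\]
We choose a rational $y^0\in\HH_*$ such that
\begin{itemize}
\item[(G1)] $\sum_{j\in\z_{T_*}}k_j(\Delta_1y(z))_j\ne0$ whenever $z\in Z$ and the integers $k_j\in[-T_*,T_*]$ are not all equal;
\item[(G2)] the matrix $(y^0_{i+r}-y^0_{i-r})$, with $1\le i\le n$ and $r\in\{n,2n,\ldots,n^2\}$, is invertible.
\end{itemize}
A large multiple of a generic vector will do. Note that the indices $i\pm r$ in (G2) are distinct modulo $T_*$, and different from $1,\ldots,n$.

Let $p\ge19$ be a large odd integer. It will be clear that the required size depends only on $n$, $T_*$, $D_1$ and the degree of $\XX$. Set $\nu:=(p+5)/2$. Choose $L(p+1)$ distinct primes $T_\alpha>T_*$ for which Lemma~\ref{lemma:two} holds, and divide these auxiliary indices into $L$ \emph{clusters} of $p+1$ elements. We call $l(\alpha)$ the cluster of $\alpha$, and we set
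\[
T:=T_*\prod_\alpha T_\alpha,\qquad\Ss:=\HH_*\oplus\bigoplus_\alpha\HH_\alpha .
\]
The sum is orthogonal, and we write $q=q^*+\sum q^\alpha$. The quadratic form $\dist(\cdot,\Ss)^2$ is rational and translation invariant, and hence it equals $V_2$ for suitable rational $\gamma_{2,r}$.

Let $\sigma^\alpha\in\HH_\alpha$ be a rational \emph{tent}, namely a sequence whose increments take two values on two complementary arcs of lengths $(T_\alpha\pm1)/2$. Set $m_{\alpha,i}:=\E(\Delta_1\sigma^\alpha)^{2i}>0$. We multiply the tents by generic rational factors so that, in each cluster, all $p\times p$ minors of the matrix $(m_{\alpha,i})$, $1\le i\le p$, are nonzero. This is possible because each minor is a nonzero polynomial in the factors.

We call \emph{realizable} the functions on $\Ss$ of the form $\sum_r\gamma_r\E(\Delta_rq)^k$, with rational $\gamma_r$. By the Chinese remainder theorem, $\z_T=\z_{T_*}\times\prod\z_{T_\alpha}$, and the components of $q$ are independent with respect to $\E$. Let $\alpha_0$ be any index, possibly $*$, and let $S$ be a set of auxiliary indices not containing $\alpha_0$. Take as $\gamma$ the tensor product of the unit mass $\delta_r$ in the factor $\alpha_0$, of $\frac12(\delta_1+\delta_{-1})-\delta_0$ in the factors of $S$, and of $\delta_0$ in the others. We see that the coefficient of $t^k$ in
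\begin{equation}\label{gen}
\E\exp(t\Delta_rq^{\alpha_0})\cdot\prod_{\alpha\in S}\E\bigl[\cosh(t\Delta_1q^\alpha)-1\bigr]
\end{equation}
is realizable.

\step{Degree $p+5$}
Set $I_\alpha:=\E(\Delta_1q^\alpha)^2/m_{\alpha,1}$ and $J_\alpha:=\E(\Delta_1q^\alpha)^{2\nu}/m_{\alpha,\nu}$. By (\ref{gen}) we can choose $V_{p+5}$ so that on $\Ss$
\[
V_{p+5}=\sum_S\left(\frac1\nu\sum_{\alpha\in S}J_\alpha-\prod_{\alpha\in S}I_\alpha\right),
\]
where $S$ runs over the sets of $\nu$ indices contained in a single cluster. Lemma~\ref{lemma:two} gives $J_\alpha\ge I_\alpha^\nu$. By the inequality of arithmetic and geometric means, $V_{p+5}\ge0$ on $\Ss$.

Its zero set $\ZZ\subseteq\Ss$ consists of all $q$ for which there are $\rho_1,\ldots,\rho_L\ge0$ such that each $\Delta_1q^\alpha$ is a permutation of $\pm\rho_{l(\alpha)}\Delta_1\sigma^\alpha$. Near a point where all $\rho_l$ are positive, $\ZZ$ is a linear space with coordinates $(q^*,\rho_1,\ldots,\rho_L)$. Both inequalities are nondegenerate there, and hence near such a point
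\begin{equation}\label{nondeg1}
V_{p+5}\ge C^{-1}\dist(\cdot,\ZZ)^2\qquad\mbox{in }\Ss .
\end{equation}

On $\ZZ$, the factor of index $\alpha$ in (\ref{gen}) is $\sum_{i\ge1}m_{\alpha,i}(\rho_{l(\alpha)}t)^{2i}/(2i)!$. Linear combinations of these series, over $p$ indices of the cluster $l$ different from $\alpha_0$, give $(\rho_lt)^{2i}+O(t^{2p+2})$ for any $1\le i\le p$. Taking products over the clusters, we obtain the following rule.
\begin{itemize}
\item[(R)] If $Q$ is a rational form of degree $k\le2p$, even in each $\rho_l$, then the function $\E Q(\Delta_rq^{\alpha_0},\rho_1,\ldots,\rho_L)$ agrees on $\ZZ$ with a realizable function of degree $k$.
\end{itemize}

\step{Degree $2p-6$}
On $\ZZ$ we set $\varrho:=(\rho_1^2,\ldots,\rho_L^2)$ and $\rho:=(\sum\rho_l^2)^{1/2}$. The quartic polynomial
\[
Q_0(\theta):=|\theta-\psi(\widehat z(\theta))|^2+\sum_{i=1}^{n/2}\bigl(\widehat z_{2i-1}(\theta)^2+\widehat z_{2i}(\theta)^2-1\bigr)^2
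\]
vanishes exactly on $\psi(Z)$, and near this set it controls the squared distance from it. Let $G_{j,r}(z):=(\Delta_ry(z))_j^2$. By (R) we can choose $V_{2p-6}$ so that on $\ZZ$
\begin{align*}
V_{2p-6}={}&\rho^{2p-6}Q_0(\varrho/\rho^2)+\rho^{2p-8}\sum_\alpha\left(\rho_{l(\alpha)}^2\,\E(\Delta_2\sigma^\alpha)^2-\E(\Delta_2q^\alpha)^2\right)\\
&+\sum_{r=1}^2\E\Bigl[\bigl((\Delta_rq^*)^2+\rho^2\bigr)^{p-3-2T_*}\prod_{j\in\z_{T_*}}\bigl((\Delta_rq^*)^2-\widehat G_{j,r}(\varrho)\bigr)^2\Bigr].
\end{align*}
The three terms are nonnegative. For the second one, this is because $\E(\Delta_2q)^2=4\E(\Delta_1q)^2-\E(\Delta_1\Delta_1q)^2$, and the increments of a tent change value the least possible number of times.

Let us find the zeros in $\ZZ$. If $\rho=0$, the third term forces $q=0$. If $\rho>0$, the first term gives $\varrho=\rho^2\psi(z)$ for a unique $z\in Z$. The second says that each $q^\alpha$ is a translate of $\pm\rho_{l(\alpha)}\sigma^\alpha$. Setting $\eta:=\Delta_1y(z)$, the third gives
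\[
(\Delta_1q^*)_j=\epsilon_j\rho\,\eta_{k(j)},\qquad\epsilon_j\eta_{k(j)}+\epsilon_{j-1}\eta_{k(j-1)}=\pm(\eta_{i(j)}+\eta_{i(j)-1})
\]
for some signs $\epsilon_j$ and indices $k(j)$, $i(j)$. Since $T_*\ge5$, by (G1) the signs $\epsilon_j$ are all equal, and $k(j)$ is adjacent to $k(j-1)$. Since $\sum_j\eta_{k(j)}=0$, again by (G1) the map $k$ is a bijection. Hence it is a rotation or a reflection of $\z_{T_*}$.

The set $\CC$ of nonzero points of $\ZZ$ where $V_{2p-6}$ vanishes is therefore the union of the images of
\[
\CC_0:=\Bigl\{\rho\Bigl(y(z)+\sum_\alpha\sqrt{\psi_{l(\alpha)}(z)}\,\sigma^\alpha\Bigr):\rho>0,\ z\in Z\Bigr\}
\]
under the finite group $\mathcal T$ of isometries of $\HH$ generated by translations, by $q\mapsto-q$, and by the reflections $j\mapsto-j$ of the single factors of $\z_T$. Here we used that the reflection of $\sigma^\alpha$ is a translate of $-\sigma^\alpha$.

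The pair $(\rho,z)$ is a smooth function of the $\mathcal T$-invariant quantities $I_\alpha$, so $\CC_0$ is an embedded copy of $(0,+\infty)\times Z$. An element of $\mathcal T$ that sends a point of $\CC_0$ into $\CC_0$ must fix that point, and then by (G1) it fixes all of $\CC_0$. Thus distinct images of $\CC_0$ are disjoint, and they are the components of $\CC$.

Near a point of $\CC$ we have $V_{2p-6}\ge C^{-1}\dist(\cdot,\CC)^2$ on $\ZZ$. Indeed, the first term controls the squared distance of $\varrho/\rho^2$ from $\psi(Z)$. The third one then controls the squared deviations of the increments of $q^*$, because the numbers $\pm\eta_j$ are distinct. Projecting onto $\ZZ$ and using (\ref{nondeg1}), we deduce that
\begin{equation}\label{nondeg2}
V_{2p-6}+C\sqrt{V_{p+5}}\ge C^{-1}\dist(\cdot,\CC)^2
\end{equation}
on the part of the unit sphere of $\Ss$ that is close to $\CC$. By compactness, (\ref{nondeg2}) holds with a larger $C$ on the whole sphere, since $V_{2p-6}>0$ at the remaining zeros of $V_{p+5}$.

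\step{Degree $p$}
Let $S$ be a set of $(p-1)/2$ auxiliary indices. Consider the coefficients $\gamma_p$ given by the tensor product that led to (\ref{gen}), but with $\delta_r-\delta_{-r}$ in the factor $\alpha_0=*$. They are odd, as required. The first factor in (\ref{gen}) becomes $2\E\sinh(t\Delta_rq^*)=O(t^3)$, and the product over $S$ is $O(t^{p-1})$. Hence $V_p=0$ on $\Ss$.

Let us compute (\ref{mu}) in the same way, for $q$ and $v$ in $\Ss$. A component $v^\alpha$ with $\alpha\notin S$ does not contribute, since it has mean zero. If $\alpha\in S$, the factor of index $\alpha$ becomes $\E[(\cosh(t\Delta_1q^\alpha)-1)\Sigma_1v^\alpha]=O(t^2)$, and again there is no term in $t^p$. Only $v^*$ remains, and we find
\[
\mu_p(q)\cdot v=p!\;\E\bigl[(q^*_{j+r}-q^*_{j-r})v^*_j\bigr]\prod_{\alpha\in S}\tfrac12\E(\Delta_1q^\alpha)^2 .
\]
For $r$ as in (G2), the restriction of this 1-form to $\CC_0$ is a nonzero rational multiple of
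\[
\rho^{p+1}\prod_{\alpha\in S}\psi_{l(\alpha)}(z)\sum_{i=1}^n(y^0_{i+r}-y^0_{i-r})\,dz_i .
\]
By (G2), linear combinations give every form $\rho^{p+1}\sum G_i(z)\,dz_i$, where the $G_i$ are rational polynomials of degree at most $p-1$.

On $\CC_0$ we have $R^2=\rho^2\,\Xi(z)$ and $|dq|^2=dR^2+\rho^2\mathsf h$, where
\[
\Xi:=|y|^2+\sum_\alpha|\sigma^\alpha|^2\psi_{l(\alpha)},\qquad
\mathsf h:=|dy|^2+\sum_\alpha|\sigma^\alpha|^2\frac{(d\psi_{l(\alpha)})^2}{4\psi_{l(\alpha)}}-\frac{(d\Xi)^2}{4\Xi}.
\]
Here $\Xi$ is a quadratic polynomial, positive on $Z$, and $\mathsf h$ is a Riemannian metric on $Z$. If $\Omega_0:=\Xi\prod_l\psi_l$, the coefficients of $\Omega_0\mathsf h$ are rational polynomials whose degree is bounded \emph{independently of $p$}. For $p$ large we can therefore fix $\gamma_p$ so that
\[
(p-2)\,\mu_p(q)\cdot dq=-2\rho^{p+1}\Omega_0\,\mathsf h(\XX,dz)\qquad\mbox{on }\CC_0 .
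\]
By construction, every element of $\mathcal T$ preserves up to sign both the function $V_p$ on $\HH$ and the 1-form $\mu_p\cdot dq$.

\step{Degree $2p-2$}
The rational form $|\nabla V_p|^2$ is $\mathcal T$-invariant. In particular, its value at $q^*+\sum t_\alpha\sigma^\alpha$ is even in each $t_\alpha$. On the whole of $\CC$ it is thus equal to $\rho^{2p-2}G(z)$, for one rational polynomial $G$ of degree at most $2p-2$. This is a form of degree $p-1$ in $\varrho$, and by (R) we can choose $V_{2p-2}$ equal to $\frac14|\nabla V_p|^2$ on $\CC$.

We set equal to zero all coefficients of degree less than $2p$ that have not been defined yet. Then $U=0$ on $\CC$. Let $A=R\theta$, with $\theta$ in the unit sphere of $\Ss$, and let $\mathsf d:=\dist(\theta,\CC)$. From (\ref{nondeg2}) and Young's inequality we get
\begin{align*}
U(A)&\ge R^{p+5}V_{p+5}(\theta)+R^{2p-6}\left(C^{-1}\mathsf d^2-C\sqrt{V_{p+5}(\theta)}\right)-CR^{2p-2}\mathsf d\\
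&\ge(2C)^{-1}R^{2p-6}\mathsf d^2-C'R^{3p-17}-C'R^{2p+2}.
\end{align*}
Since $p\ge19$, this implies (\ref{conf}). Hence $\gamma$ confines to $\CC$.

\step{Degree $2p$}
For $p$ large, the polynomial $\Omega_0^2\,\mathsf h(\XX,\XX)+\Xi^{(p+1)/2}\Omega_0W$ has degree at most $2p$. We apply (R) to its first term and to the contribution of each monomial of $W$. This yields coefficients $\gamma_{2p}$, depending on $W$ in a rational affine way, such that $V_{2p}$ is $\rho^{2p}$ times this polynomial on $\CC$.

On $\CC_0$ we obtain (\ref{Lagr}) with $\mathsf g:=\mathsf h/\Xi$ and $\Omega:=\Xi^{-(p-1)/2}\Omega_0$. On the other components only the sign of the term linear in $\dot z$ may change.
\end{proof}

\subsection{A flow that detects integer solutions}

\begin{lemma}[Diophantine flows]\label{lemma:flow}
Let $\UU\subseteq\n$ be recursively enumerable. Then there exist a torus $Z$, a polynomial vector field $\XX$ tangent to $Z$, and a polynomial $W(a,b,z)$, both with rational coefficients, with the following properties for every $a\in\n$.
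\begin{enumerate}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\item If $a\in\UU$, then for all $b>0$ and $M>0$ there is a smooth closed curve in $Z$ along which $\int(M|z'-\XX|^2+W)<0$.
\item If $a\notin\UU$, then there are a positive integer $b$, a function $\Psi\in C^{10}(Z)$ and a constant $C$ such that $\Psi^2+|d\Psi|^2\le C(W+\XX\Psi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ be given by Theorem~\ref{thm:H10}, and let $D\ge1$ bound its degree. For $x=(x_0,\ldots,x_\ell)$ consider the polynomial
\[
A(x):=x_0^{2D}\,P\Bigl(a,\frac{x_1-x_0}{2x_0},\ldots,\frac{x_\ell-x_0}{2x_0}\Bigr)^2+(x_0-1)^2-1,
\]
and let $\Gamma:=(\pi/2+\pi\z)^{\ell+1}$. If $a\in\UU$, then $A<0$ at some point of $\Gamma$ with $x_0=\pi/2$. If $a\notin\UU$, then $A\ge(\pi/2-1)^2>3/10$ on $\Gamma$. We set
\begin{align*}
W_0(x,\vartheta)&:=A(x)+b(1+|x|^2)^{2D}\sum_{i=0}^\ell(1-x_i\cos\vartheta_i),\\
\overline W(x,\theta)&:=\frac12\int_{-1}^1W_0(x,\theta+\sigma x)\,d\sigma=A(x)+b(1+|x|^2)^{2D}\sum_{i=0}^\ell(1-\cos\theta_i\sin x_i).
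\end{align*}

Let $Z$ be the torus with angles $t,\phi,\phi_0,\ldots,\phi_\ell,\vartheta_0,\ldots,\vartheta_\ell$. We write $\sigma:=\cos t$, $\ep:=\cos\phi$ and $x_i:=\cos\phi_i/\ep$, so that $x$ takes all values in $\re^{\ell+1}$ on $\{\ep>0\}$. We define
\[
\XX:=-\ep\sin t\,\partial_t+\sin^2t\sum_i\cos\phi_i\,\partial_{\vartheta_i},\qquad W:=\ep^J\sin^2t\;W_0(x,\vartheta),
\]
where $J$ is a large even integer depending only on $P$. If $J>4D+1$, then $W$ is a polynomial that vanishes for $\ep=0$. On functions of $\sigma$ and of the angles other than $t$, the field $\XX$ acts as $\ep\sin^2t\,(\partial_\sigma+x\cdot\partial_\vartheta)$.

\step{Statement (1)}
Take $x\in\Gamma$ with $A(x)<0$, and $\theta$ such that $\cos\theta_i\sin x_i=1$ for all $i$. There is an orbit of $\XX$ with this $x$ and with $\ep>0$, along which $\vartheta=\theta+\sigma x$ and $\sigma$ increases from $-1$ to $1$. The integral of $W$ along it is $2\ep^{J-1}A(x)<0$.

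The two limit points of this orbit belong to
\[
\{\sin t=0\}\cup\{\cos\phi=\cos\phi_0=\ldots=\cos\phi_\ell=0\}.
\]
On this set $\XX$ and $W$ vanish, and any two of its points are joined within it by a piecewise smooth path. If such a path is traveled slowly, its cost is arbitrarily small. So is the cost of joining in unit time the ends of a long piece of the orbit to the limit points. We obtain a closed curve with negative cost, which can be smoothed by mollifying the angles.

\step{Statement (2)}
For every $x$ we have
\[
A(x)\ge\frac3{10}-C(1+|x|^2)^D\dist(x,\Gamma),\qquad\sum_i(1-|\sin x_i|)\ge C^{-1}\dist(x,\Gamma)^2 .
\]
Hence $\overline W\ge1/4$ everywhere if $b$ is large enough. For $\ep\ne0$ we set $\Psi:=\ep^{J-1}\Psi_0$, where
\[
\Psi_0:=\int_{-1}^\sigma\bigl[\overline W(x,\theta)-W_0(x,\theta+\sigma'x)\bigr]\,d\sigma',\qquad\theta:=\vartheta-\sigma x .
\]
Since $\ep$, $x$ and $\theta$ are constant along the flow,
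\[
W+\XX\Psi=\ep^J\sin^2t\;\overline W\ge\tfrac14\ep^J\sin^2t .
\]
As a function of $\sigma$ and of the angles other than $t$, $\Psi_0$ vanishes for $\sigma=\pm1$, and its derivatives of order at most 11 are $O(|\ep|^{-J_0})$, with $J_0$ depending only on $D$. If $J\ge2J_0+14$, it follows that $\Psi$ extends by zero to a function in $C^{10}(Z)$. Recalling that $\partial_t=-\sin t\,\partial_\sigma$, we also get
\[
|\Psi|+|d\Psi|\le C|\ep|^{J-2-J_0}|\sin t|\le C|\ep|^{J/2}|\sin t| .
\]
This completes the proof.
\end{proof}

\section{Proof of our main results}\label{sec:proofs}

\subsubsection*{Proof of Theorem~\ref{thm:univ}}

Take $Z$, $\XX$ and $W$ from Lemma~\ref{lemma:flow}, and let $\omega=(b,\kappa,M_1,M_2)$. We apply Proposition~\ref{prop:real} to the polynomials $\kappa W(a,b,\cdot)$, whose degree is bounded independently of the parameters. Then we apply Proposition~\ref{prop:transfer} to the resulting coefficients. The integers $T$, $p$, $m$ do not depend on $(a,\omega)$, and the vector $s(a,\omega)$ is a polynomial with rational coefficients.

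Assume that $a\in\UU$. Given a closed curve $z(\tau)$ in $Z$, we take $R=1$ and reparametrize it by $d\tau=\Omega\,dt$. By (\ref{Lagr}), possibly after reversing time, its action is
\[
\int\bigl(\Omega\,|z'-\XX|_{\mathsf g}^2+\kappa W\bigr)\,d\tau .
\]
By Lemma~\ref{lemma:flow} this is negative for some curve, whatever the positive numbers $b$ and $\kappa$. Hence $s(a,\omega)\notin\GG_m$ by statement~(1) of Proposition~\ref{prop:transfer}.

Assume that $a\notin\UU$, and take $b$ and $\Psi$ from Lemma~\ref{lemma:flow}. We set $u:=\kappa R^{p+1}\Psi$, with the opposite sign on the components of $\CC$ where time is reversed. If $\eta:=\dot z-R^{p-1}\Omega\XX$, then
\begin{align*}
\LL+du&=\dot R^2+\kappa(p+1)R^p\Psi\dot R+R^2|\eta|_{\mathsf g}^2+\kappa R^{p+1}d\Psi(\eta)+\kappa R^{2p}\Omega\,(W+\XX\Psi)\\
&\ge\kappa R^{2p}\left[\Omega\,(W+\XX\Psi)-C\kappa\bigl(\Psi^2+|d\Psi|^2\bigr)\right],
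\end{align*}
with $C$ independent of $\kappa$. This is nonnegative if $\kappa$ is a small positive rational number. Statement~(2) of Proposition~\ref{prop:transfer} provides $M_1$ and $M_2$ such that $s(a,\omega)\in\GG_m$.\qed

\subsubsection*{Proof of Theorem~\ref{thm:main}}

We apply Theorem~\ref{thm:univ} to a set $\UU$ whose complement is not recursively enumerable. It is enough to consider the resulting $m$, since appending zeros to $s$ does not change $\varphi_s$.

(1) Suppose that $\GG_m\cap\n^m$ is recursively enumerable. Since $\GG_m$ is a cone, the same is true of its rational points. Searching through all positive rational $\omega$, we could then enumerate $\n\setminus\UU$, a contradiction.

(2) If $s\in\n^m$ and $\varphi_s$ has a gap, then $E_s(x)<0$ for some chain with rational increments. After exponentiation this is an inequality between two rational numbers. By Proposition~\ref{prop:cell}, the presence of the gap is thus provable in ZFC. By consistency, the vectors $s$ for which the given theory proves that $K_d(\varphi_s)=1$ form a subset of $\GG_m\cap\n^m$. This subset is recursively enumerable, and hence it is proper by~(1).

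(3) If $\GG_m$ were definable in an o-minimal structure, the set
\[
\{a\in\re:s(a,\omega)\in\GG_m\mbox{ for some }\omega\in(0,+\infty)^4\}
\]
would be a finite union of points and intervals. Its intersection with $\n$, which is $\n\setminus\UU$, would be finite or cofinite, and therefore recursively enumerable.\qed

\section{Final remarks}\label{sec:final}

\paragraph{Width of the gap and size of the microstructure}
For integer $s$, the number $K_d(\varphi_s)$ can be computed with any prescribed accuracy. In Proposition~\ref{prop:cell}, rational chains give convergent upper bounds, and the numbers $I_n(s)/(2n)$ give convergent lower bounds. The latter are computable by Tarski's decision procedure for the real field~\cite{Ta}, because $\exp I_n(s)$ is the infimum of a rational function.

Theorem~\ref{thm:main} therefore implies that, among laws with a gap, $1-K_d(\varphi_s)$ is not bounded from below by any positive computable function of $s$. Likewise, no computable function of $s$ bounds the least period of a chain with $E_s<0$, since each single period can be tested by the same procedure.

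\paragraph{Step laws and telescopic arguments}
By Proposition~\ref{prop:cell}, $s\in\GG_m$ exactly when equal variables are asymptotically optimal for $I_n(s)$. This is the condition under which vertical segmentations are expected in~\cite{AGP,AGMP2} to be recovery families for the step law $\widehat\varphi_s$, and it is undecidable as well. In particular, the telescopic inequalities of~\cite{AGP} cannot be completed to a system of finite, mechanically checkable certificates that covers all gap-free laws.

\paragraph{Few nodes and other exponents}
Our value of $m$ is huge, and we have not tried to estimate it. The results do not exclude a description of $\GG_m$ for small $m$, or useful sufficient conditions for general laws. It would be interesting to know the least $m$ for which $\GG_m$ is not semialgebraic. We have also left aside the functionals that approximate Sobolev norms with exponent greater than one, where the logarithm is replaced by a negative power.

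\begin{thebibliography}{99}

\bibitem{AGMP} C.~Antonucci, M.~Gobbino, M.~Migliorini, N.~Picenni. Optimal constants for a nonlocal approximation of Sobolev norms and total variation. \emph{Anal. PDE} 13 (2020), 595--625.

\bibitem{AGMP2} C.~Antonucci, M.~Gobbino, M.~Migliorini, N.~Picenni. On the shape factor of interaction laws for a non-local approximation of the Sobolev norm and the total variation. \emph{C. R. Math. Acad. Sci. Paris} 356 (2018); arXiv:1801.04591.

\bibitem{AGP} C.~Antonucci, M.~Gobbino, N.~Picenni. On the gap between the Gamma-limit and the pointwise limit for a nonlocal approximation of the total variation. \emph{Anal. PDE} 13 (2020), 627--649. Numbering as in arXiv:1712.04413.

\bibitem{BoN} J.~Bourgain, H.-M.~Nguyen. A new characterization of Sobolev spaces. \emph{C. R. Math. Acad. Sci. Paris} 343 (2006), 75--80.

\bibitem{BN} H.~Brezis, H.-M.~Nguyen. Non-local functionals related to the total variation and connections with image processing. \emph{Ann. PDE} 4 (2018), article~9.

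\bibitem{DKN} G.~De las Cuevas, A.~Klingler, T.~Netzer. Polynomial decompositions with invariance and positivity inspired by tensors. arXiv:2109.06680.

\bibitem{DM} L.~van den Dries, C.~Miller. On the real exponential field with restricted analytic functions. \emph{Israel J. Math.} 85 (1994), 19--56.

\bibitem{FS} A.~Fathi, A.~Siconolfi. Existence of $C^1$ critical subsolutions of the Hamilton--Jacobi equation. \emph{Invent. Math.} 155 (2004), 363--388.

\bibitem{HN} H.~Hatami, S.~Norine. Undecidability of linear inequalities in graph homomorphism densities. \emph{J. Amer. Math. Soc.} 24 (2011), 547--565.

\bibitem{LY} X.~Lin, D.~Yang, S.~Yang, W.~Yuan, Y.~Zhang. $\Gamma$-convergence of weak-type nonlocal functionals on bounded domains. arXiv:2608.18414.

\bibitem{Ma} R.~Ma\~n\'e. On the minimizing measures of Lagrangian dynamical systems. \emph{Nonlinearity} 5 (1992), 623--638.

\bibitem{Mat} Yu.~Matiyasevich. \emph{Hilbert's Tenth Problem}. MIT Press, 1993.

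\bibitem{Ng11} H.-M.~Nguyen. $\Gamma$-convergence, Sobolev norms, and BV functions. \emph{Duke Math. J.} 157 (2011), 495--533.

\bibitem{Ng25} H.-M.~Nguyen. Characterizations of the Sobolev norms and the total variation via nonlocal functionals, and related problems. \emph{C. R. Math.} 363 (2025), 1429--1455.

\bibitem{Ri} D.~Richardson. Some undecidable problems involving elementary functions of a real variable. \emph{J. Symbolic Logic} 33 (1968), 514--520.

\bibitem{Ta} A.~Tarski. \emph{A Decision Method for Elementary Algebra and Geometry}. University of California Press, 1951.

\end{thebibliography}

\end{document}
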